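\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tf}{\tilde f}
\newcommand{\tq}{\tilde q}
\newcommand{\eps}{\varepsilon}

\title[Frieze patterns from arbitrary dissections]{Finite and infinite frieze patterns from arbitrary dissections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chebyshev polynomial, Dissection, Frieze pattern, Fusion ring, Infinite frieze pattern, Polygon}
\subjclass[2020]{05E99, 13F60, 51M20, 52B45}

\begin{document}

\begin{abstract}
Cuntz, Holm and J{\o}rgensen proved that infinite frieze patterns of type $\Lambda_p$ correspond bijectively to locally finite $p$-angulations of infinite strips. We extend their theorem to dissections with tiles of arbitrary sizes. A frieze pattern whose quiddity entries are sums of numbers $2\cos(\pi/p)$ has a canonical lift to a fusion ring. We first prove that a finite frieze pattern comes from a dissected polygon precisely when this lift exists and has non-negative coefficients, which answers a question of Banaian, Farrell, Tao, Wright and Zhang. The same method characterises finite frieze patterns of type $\Lambda_p$ by their entries for every $p\ge3$. Our main result is a bijection between all locally finite dissections of infinite strips and infinite frieze patterns with non-negative lift, equipped with an ordering of the summands in certain entries. For $p$-angulations the ordering exists and is unique. In general it need not exist or be unique, and we determine exactly when it exists.
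\end{abstract}

\maketitle

\section{Introduction}

Conway and Coxeter \cite{CC73} matched triangulated polygons with frieze patterns of positive integers. Holm and J{\o}rgensen \cite{HJ} attached a frieze pattern to every dissection of a polygon: a tile with $p$ vertices has weight $\lambda_p=2\cos(\pi/p)$, and the quiddity entry at a vertex is the total weight of the tiles meeting there. They showed that $p$-angulations give exactly the frieze patterns \emph{of type $\Lambda_p$}, those whose quiddity entries are integral multiples of $\lambda_p$. Building on the case $p=3$ studied in \cite{BPT16}, Cuntz, Holm and J{\o}rgensen \cite[Theorem 7.17]{CHJ} recently obtained the infinite counterpart. It is a bijection between infinite frieze patterns of type $\Lambda_p$ and locally finite $p$-angulations of infinite strips.

In this paper we drop the assumption that all tiles have the same size. The difficulty is already present for polygons. The cycle $(\sqrt2,1+\sqrt2)$, repeated four times, defines a frieze pattern with all entries in $\Z_{\ge0}+\Z_{\ge0}\sqrt2$ which comes from no dissection. This example is due to Banaian, Farrell, Tao, Wright and Zhang \cite{BFTWZ}, who asked for a characterisation of the frieze patterns from general dissections. Banaian and Chen \cite{BC21} gave an algorithm which decides whether a periodic quiddity row comes from a dissected polygon, punctured disc or annulus.

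We give a characterisation by positivity, as in the theorem of Conway and Coxeter. Let $V_k$ be the normalised Chebyshev polynomials, and let
$$R=\Z[x_3,x_4,x_5,\ldots]\big/\big(V_{p-1}(x_p)\mid p\ge3\big).$$
The products $\prod_pV_{k_p}(x_p)$ with $0\le k_p\le p-2$ form a basis of $R$. Suppose that the quiddity entries of a frieze pattern are sums of numbers $\lambda_p$. Replace each $\lambda_p$ by $x_p$ and recompute the pattern in $R$. We call the frieze pattern \emph{fusion positive} if all resulting entries have non-negative coefficients in this basis (Definition \ref{def:positive}).
\medskip

\noindent
{\bf Theorem \ref{thm:finite}.}
{\em A finite frieze pattern comes from a dissection of a polygon if and only if it is fusion positive.}
\medskip

The ring $R$ is a tensor product of Verlinde fusion rings. Such rings are used for root systems of Coxeter groups, see for instance \cite{H23,HL24}. The proof of Theorem \ref{thm:finite} rests on a discharging argument for a quadratic form.

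In Section \ref{sec:lambdap} we apply the same form to another problem. Frieze patterns of type $\Lambda_4$ and $\Lambda_6$ were characterised in terms of all their entries in \cite[Theorem 5.1]{CHJ}, and the question from \cite[Section 7]{HJ} was left open there for $p\notin\{3,4,6\}$. The following answer holds for all $p$ and involves no integrality condition.
\medskip

\noindent
{\bf Theorem \ref{thm:gap}.}
{\em A finite frieze pattern is of type $\Lambda_p$ if and only if each of its positive entries $f_{i,j}$ is at least $2\lambda_p$ or equals $V_k(\lambda_p)$, where $k$ is the remainder of $j-i-1$ modulo $p-2$.}
\medskip

Sections \ref{sec:infinite} and \ref{sec:model} deal with infinite frieze patterns. Deleting the vertices which lie below an entry $1$ leaves a row $(a_k)$ called the \emph{core}. An \emph{arrangement} orders the summands $\lambda_p$ of each $a_k$ so that the last summand of $a_k$ equals the first summand of $a_{k+1}$. Our main result is the following.
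\medskip

\noindent
{\bf Theorem \ref{thm:bijection}.}
{\em Locally finite dissections of infinite strips are in bijection with pairs consisting of a fusion positive infinite frieze pattern and an arrangement of it.}
\medskip

An infinite frieze pattern of type $\Lambda_p$ is fusion positive and has exactly one arrangement, so this contains the bijection of \cite{CHJ} (Corollary \ref{cor:CHJ}). For mixed tile sizes the statement without arrangements is false in both directions: a fusion positive pattern can come from uncountably many dissections, or from none (Example \ref{ex:sharp}). We identify the only obstruction, a finite configuration called a blocked chain (Definition \ref{def:blocked}).
\medskip

\noindent
{\bf Theorem \ref{thm:image}.}
{\em An infinite frieze pattern comes from a locally finite dissection of an infinite strip if and only if it is fusion positive and its core contains no blocked chain.}
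\medskip

The use of the entries $1$ and of saturated vertices follows \cite[Section 7]{CHJ}. The idea of choosing a common summand for neighbouring entries appears, for periodic rows, in the realizability results of \cite{BC21}.

\section{Frieze patterns}\label{sec:friezes}

Let $(q_i)_{i\in\Z}$ be a row of elements of a commutative ring $A$. Choose $v_i\in A^2$ with $\det(v_0,v_1)=1$ and $v_{i+1}=q_iv_i-v_{i-1}$. The \emph{array} of the row consists of the elements $f_{i,j}=\det(v_i,v_j)$. We have $f_{i,i}=0$, $f_{i,i+1}=1$ and $f_{i-1,i+1}=q_i$. Every sequence of vectors with consecutive determinants $1$ arises in this way. For all $i,j,k,l$,
\begin{equation}\label{eq:ptolemy}
f_{i,k}v_j=f_{j,k}v_i+f_{i,j}v_k,\qquad f_{i,k}f_{j,l}=f_{i,j}f_{k,l}+f_{i,l}f_{j,k}.
\end{equation}
The second identity is the Ptolemy relation.

For $i<j$ we have $f_{i,j}=K(q_{i+1},\ldots,q_{j-1})$. Here the \emph{continuant} $K$ is the determinant of the tridiagonal matrix with the given diagonal and with entries $-1$ next to it, and $K(\,)=1$. It is unchanged by reversing its arguments, and
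\begin{equation}\label{eq:linear}
K(\mathbf a,q+y,\mathbf b)=K(\mathbf a,q,\mathbf b)+yK(\mathbf a)K(\mathbf b)
\end{equation}
for finite sequences $\mathbf a,\mathbf b$. Writing $x^{[k]}$ for $k$ copies of $x$, the Chebyshev polynomials are $V_k(x)=K(x^{[k]})$, with $V_{-1}=0$. They satisfy $V_{k+1}=xV_k-V_{k-1}$ and
$$V_k(\lambda_p)=\frac{\sin((k+1)\pi/p)}{\sin(\pi/p)}.$$

\begin{Definition}
The array $\F$ of a real row is a \emph{finite frieze pattern of order $n\ge3$} if $f_{i,j}>0$ for $0<j-i<n$, and $f_{i,i+n-1}=1$, $f_{i,i+n}=0$ for all $i$. It is an \emph{infinite frieze pattern}, of order $n=\infty$, if $f_{i,j}>0$ for all $i<j$. We call $(q_i)$ the \emph{quiddity row}.
\end{Definition}

This is equivalent to the usual definition by the unimodular rule \cite{Cox71,CHJ}; order $n$ means height $n-3$. In the finite case $v_{i+n}=-v_i$. Hence the quiddity row has period $n$, and the entries with $0\le j-i\le n$ define a symmetric function on pairs of vertices of an $n$-gon.

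\begin{Theorem}[{\cite[Theorems A, B and Section 3]{HJ}}]\label{thm:HJ}
Let $\T$ be a dissection of an $n$-gon, and let $q_i$ be the sum of $\lambda_{|P|}$ over the tiles $P$ at the vertex $i$. Then $(q_i)$ is the quiddity row of a frieze pattern $\F_\T$ of order $n$. If $i$ and $j$ are $m$ sides apart in a tile with $p$ vertices, then $f_{i,j}=V_{m-1}(\lambda_p)$. The entries equal to $1$ are exactly those of the edges and of the diagonals in $\T$. Every finite frieze pattern of type $\Lambda_p$ is $\F_\T$ for a $p$-angulation $\T$.
\end{Theorem}

We shall often delete vertices in the following way.

\begin{Lemma}\label{lem:contract}
Consider the array of a row in $A$. Let $\cdots<z_{-1}<z_0<z_1<\cdots$ be integers such that each $\eta_k=f_{z_k,z_{k+1}}$ has square $1$. Call the row $a_k=\eta_{k-1}\eta_kf_{z_{k-1},z_{k+1}}$, and also its array, the \emph{contraction} to $(z_k)$.
\begin{enumerate}
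\item[(a)] The entries of the contraction are $\eta_k\cdots\eta_{l-1}f_{z_k,z_l}$ for $k\le l$.
\item[(b)] For $z=z_k$ we have $q_z=\eta_{k-1}f_{z_{k-1},z-1}+a_k+\eta_kf_{z+1,z_{k+1}}$.
\item[(c)] Suppose that the array is a frieze pattern of order $n$. If $n<\infty$, suppose that the $z_k$ form $n'\ge3$ residue classes modulo $n$. Then the contraction is a frieze pattern, of order $n'$ if $n<\infty$ and infinite otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\kappa_0=1$ and $\kappa_{k+1}=\kappa_k\eta_k$ for all $k\in\Z$. The vectors $\kappa_kv_{z_k}$ have consecutive determinants $1$, which gives (a). By \eqref{eq:ptolemy},
$$\eta_{k-1}v_{z_{k-1}}=v_{z-1}-\eta_{k-1}f_{z_{k-1},z-1}v_z,\qquad
\eta_kv_{z_{k+1}}=v_{z+1}-\eta_kf_{z+1,z_{k+1}}v_z.$$
Taking the determinant of these two vectors gives (b). In (c) all $\eta_k$ equal $1$, and the claim follows from (a) and, if $n<\infty$, from $v_{i+n}=-v_i$.
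\end{proof}

An \emph{ear} in a row is a string of $p-2$ consecutive entries $\lambda_p$, for some $p\ge3$.

\begin{Lemma}\label{lem:ear}
Let a frieze pattern of finite order $n$ have an ear $q_{a+1}=\cdots=q_{b-1}=\lambda_p$, where $b=a+p-1$. Then $n\ge p$. If $n=p$, all $q_i$ equal $\lambda_p$. If $n>p$, deleting the ear in every period is a contraction to a frieze pattern of order $n-p+2$. It lowers $q_a$ and $q_b$ by $\lambda_p$ and leaves the other remaining quiddity entries unchanged.
\end{Lemma}

\begin{proof}
We have $f_{a,a+m}=V_{m-1}(\lambda_p)>0$ for $1\le m\le p-1$, so $n\ge p$. Also $f_{a,b}=1$ and $f_{a+1,b}=f_{a,b-1}=V_{p-3}(\lambda_p)=\lambda_p$. If $n=p$, then $q_a=f_{a+1,b}$ and $q_b=f_{a,b-1}$. If $n>p$, apply Lemma \ref{lem:contract}.
\end{proof}

\section{Chebyshev polynomials and a fusion ring}\label{sec:ring}

Fix $p\ge3$ and write $V_k$ for $V_k(x_p)$. The ring $\Z[x_p]/(V_{p-1})$ has the basis $V_0,\ldots,V_{p-2}$, and its multiplication is the well-known truncated Clebsch--Gordan rule
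\begin{equation}\label{eq:CG}
V_kV_l=V_{|k-l|}+V_{|k-l|+2}+\cdots+V_{\min(k+l,\;2p-4-k-l)}\qquad(0\le k,l\le p-2).
\end{equation}
In particular, the coefficient of $1$ in $V_kV_l$ is $\delta_{k,l}$, and the coefficient of $x_p$ in $V_kV_{k+1}$ is $1$ for $0\le k\le p-3$. The element $\eps_p=V_{p-2}$ satisfies
$$\eps_p^2=1,\qquad\eps_pV_k=V_{p-2-k},\qquad V_p=-\eps_p,\qquad V_{p+1}=-\eps_px_p.$$

The ring $R$ is the tensor product of these rings. Coefficients always refer to the basis of finite products $\prod_pV_{k_p}(x_p)$. Let $R_+$ be the set of elements with non-negative coefficients, and write $y\succeq y'$ if $y-y'\in R_+$. By \eqref{eq:CG}, $R_+$ is closed under multiplication.

Let $\dim\colon R\to\mathbb R$ be the ring homomorphism with $x_p\mapsto\lambda_p$. We have $V_k(\lambda_p)\ge\lambda_p>1$ for $1\le k\le p-3$. Hence a non-zero element of $R_+$ has dimension at least $1$, with equality only for products of elements $\eps_p$. We call these products \emph{simple units}. They have square $1$, and multiplication by them permutes the basis.

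An element $y=\sum_pm_p(y)x_p$ with $m_p(y)\in\Z_{\ge0}$ is called \emph{linear}. We say that it has $\sum_pm_p(y)$ summands. The $x_p$ are distinct basis elements, so if a sum of elements of $R_+$ is linear, then so is each of them. By the next lemma, a linear element is determined by its dimension.

\begin{Lemma}\label{lem:indep}
The numbers $\lambda_p$, $p\ge3$, are linearly independent over $\mathbb Q$.
\end{Lemma}

\begin{proof}
Let $n_p=p$ for odd $p$ and $n_p=2p$ for even $p$. These numbers are distinct, and $\lambda_p=\pm(\zeta+\zeta^{-1})$ for a primitive $n_p$-th root of unity $\zeta$. Given a non-trivial relation, let $n=n_p$ be the largest of these numbers occurring in it. Then $n\ge5$ and $n\not\equiv2\pmod4$.

There is an even primitive Dirichlet character $\chi$ modulo $n$. Indeed, primitive characters of both parities exist modulo every prime power other than $2,3,4$, and the primitive character modulo $12$ is even. Let $N$ be a common multiple of the $n_r$ which occur. Apply $\sum_{a\in(\Z/N\Z)^\times}\chi(a)\sigma_a$ to the relation, where $\sigma_a$ raises $N$-th roots of unity to the $a$-th power. This annihilates $\lambda_r$ for $n_r<n$, because the conductor $n$ does not divide $n_r$. It sends $\lambda_p$ to a non-zero multiple of a Gauss sum of $\chi$, which is non-zero. This is a contradiction.
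\end{proof}

\section{Lifting the entries of frieze patterns}\label{sec:lift}

\begin{Definition}\label{def:positive}
Let $\F$ be a frieze pattern of order $n\le\infty$ such that each $q_i$ is the dimension of a linear element $\tq_i$. The array $(\tf_{i,j})$ of the row $(\tq_i)$ in $R$ is the \emph{lift} of $\F$, and $\dim\tf_{i,j}=f_{i,j}$. We call a frieze pattern \emph{fusion positive} if it has a lift and $\tf_{i,j}\in R_+$ whenever $0\le j-i\le n$.
\end{Definition}

\begin{Example}
Write $t=x_3$, $x=x_4$ and $\eps=\eps_4$. Then $t^2=\eps^2=1$, $x^2=1+\eps$ and $\eps x=x$. The frieze pattern of order $8$ from the introduction has the entry $1+\sqrt2$ with lift
$$K(x+t,x,x+t,x,x+t)=x+2t-t\eps.$$
It is therefore not fusion positive. The negative term cannot be seen over the reals, where $t$ and $t\eps$ both become $1$.
\end{Example}

\begin{Lemma}\label{lem:sign}
Let $\F$ be fusion positive.
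\begin{enumerate}
\item[(a)] No continuant of a segment of $(\tq_i)$ has coefficients of both signs.
\item[(b)] In the situation of Lemma \ref{lem:contract}\,(c), the contraction of $\F$ is fusion positive. Moreover, the three terms in Lemma \ref{lem:contract}\,(b), applied to the lift, are linear.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) This is clear for $n=\infty$. If $n<\infty$, comparing dimensions shows that $\tf_{i,i+n}=0$ and that $\tf_{i+1,i+n}$ is a simple unit. By \eqref{eq:ptolemy}, the vectors of the lift satisfy $\tilde v_{i+n}=-\tf_{i+1,i+n}\tilde v_i$. So, up to a sign and a simple unit, every $\tf_{i,j}$ is one with $0\le j-i<n$.

(b) The elements $\tf_{z_k,z_{k+1}}$ are simple units, so Lemma \ref{lem:contract} applies to the lift. The three terms lie in $R_+$ and have a linear sum, so they are linear. Thus the contraction of the lift is the lift of the contraction. Its entries in the required range lie in $R_+$ by Lemma \ref{lem:contract}\,(a).
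\end{proof}

\begin{Proposition}\label{prop:positive}
For every dissection $\T$ of a polygon, $\F_\T$ is fusion positive.
\end{Proposition}

\begin{proof}
We use induction on the number of tiles. For a single $p$-gon, $\tf_{i,j}=V_{j-i-1}(x_p)\in R_+$ for $0\le j-i\le p$.

Otherwise fix $i$. At least two tiles have exactly one side in $\T$. Choose one, with $p$ vertices say, such that $i$ is not among its $p-2$ vertices off that side. Its vertices can be numbered $a,a+1,\ldots,b$ with $i\le a<b\le i+n$. Then $\tf_{a,b}=\eps_p$, and $\eps_p\tf_{a+1,b}=\eps_p\tf_{a,b-1}=x_p$.

By Lemma \ref{lem:contract}\,(b), deleting $a+1,\ldots,b-1$ in every period contracts the lift to the lift for the dissection without this tile. By induction and Lemma \ref{lem:contract}\,(a), $\tf_{i,j}\in R_+$ for all $j\in[i,i+n]$ which are not deleted. For $a<j<b$, the Ptolemy relation gives
$$\eps_p\tf_{i,j}=V_{b-j-1}(x_p)\tf_{i,a}+V_{j-a-1}(x_p)\tf_{i,b}\in R_+.\qedhere$$
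\end{proof}

\section{Frieze patterns from dissections of polygons}\label{sec:finite}

To prove the converse of Proposition \ref{prop:positive} we have to find an ear. For a real row $(q_i)$ and finitely supported $u\colon\Z\to\mathbb R$, put
$$Q(u)=\sum_iq_iu_i^2-2\sum_iu_iu_{i+1}.$$

\begin{Lemma}\label{lem:negative}
For the quiddity row of a finite frieze pattern, $Q$ takes a negative value.
\end{Lemma}

\begin{proof}
Let $u_j=f_{0,j}$ for $0<j<n$, let $u_0=\delta$, and let $u$ vanish elsewhere. Since $q_jf_{0,j}=f_{0,j-1}+f_{0,j+1}$, we get $Q(u)=q_0\delta^2-2\delta$. This is negative for small $\delta>0$.
\end{proof}

Now consider a real row with a set of indices, called \emph{nodes}, which is unbounded in both directions. Two consecutive nodes form a \emph{link}. Assume that every link is of one of the following two kinds, to which we attach numbers $\ell$ and $d$.
\begin{itemize}
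\item A \emph{short link} consists of adjacent indices. We put $\ell=d=1$.
\item A \emph{$p$-link} encloses $k$ entries, all equal to $\lambda_p$, where $1\le k\le p-3$ (so $p\ge4$). We put $\ell=V_k(\lambda_p)$ and $d=d_p(k)$, where
$$d_p(k)=\frac{V_{k-1}(\lambda_p)+1}{V_k(\lambda_p)}=\cos\frac\pi p+\sin\frac\pi p\,\tan\frac{(k+1)\pi}{2p}.$$
\end{itemize}
The function $d_p$ is increasing and convex on $[0,p-3]$, and
\begin{equation}\label{eq:d}
d_p(0)=1,\qquad d_p(p-3)=\lambda_p,\qquad d_p(k)+d_p(p-2-k)=\lambda_p+\frac2{V_k(\lambda_p)}
\end{equation}
for $1\le k\le p-3$. The \emph{excess} $e_z$ of a node $z$ is $q_z$ minus the numbers $d$ of its two links.

\begin{Lemma}\label{lem:network}
In this situation
\begin{equation}\label{eq:network}
Q(u)\ge\sum_{\text{nodes }z}e_zu_z^2+\sum_{\text{links }\{z,z'\}}\frac{(u_z-u_{z'})^2}{\ell(z,z')}.
\end{equation}
\end{Lemma}

\begin{proof}
Consider a $p$-link from $0$ to $k+1$, and write $V_j$ for $V_j(\lambda_p)$. The tridiagonal matrix with diagonal $\lambda_p^{[k]}$ has leading minors $V_1,\ldots,V_k$, so it is positive definite. Its inverse has the corner entries $V_{k-1}/V_k$ and $1/V_k$. Minimising over $u_1,\ldots,u_k$ therefore gives
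$$\lambda_p\sum_{j=1}^ku_j^2-2\sum_{j=0}^ku_ju_{j+1}\ge\frac{(u_0-u_{k+1})^2}{\ell}-d\,(u_0^2+u_{k+1}^2).$$
For a short link this holds with equality. Now sum over all links.
\end{proof}

Some excesses may be negative. The next lemma restricts what can happen near such nodes. From now on $t=x_3$.

\begin{Lemma}\label{lem:segments}
Let $\F$ be fusion positive. The following hold for segments of $(\tq_i)$, read in either direction.
\begin{enumerate}
\item[(a)] Adjacent entries have a common summand.
\item[(b)] Let $p\ge4$, $x=x_p$ and $1\le k,l\le p-3$. Let $y\ne0$ be linear with $m_p(y)=0$. If $(x^{[k]},x+y,x^{[l]})$ occurs, then $k+l\le p-2$.
\item[(c)] Let $x,k,l$ be as in (b), with $k+l=p-2$. If $(a,x^{[k]},x+t,x^{[l]},b)$ occurs, then $a,b\succeq x+t$. If moreover $b=x+t$, then $a\succeq2x+t$.
\item[(d)] Let $x=x_4$, $U=x+t$ and $W=2x+t$. If $(c,U,x,U,x)$ occurs, then $c\succeq x$. The segments
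$$(x,U,U,x,U,x,W)\qquad\text{and}\qquad(x,U,x,W,x,U,x,U,x)$$
do not occur.
\end{enumerate}
\end{Lemma}

\begin{proof}
In each case we exhibit a continuant with coefficients of both signs, contrary to Lemma \ref{lem:sign}\,(a). We write $V_k=V_k(x)$ and $\eps=\eps_p$.

(a) If $a$ and $b$ have no common summand, the non-zero element $ab\in R_+$ has no term $1$. So $K(a,b)=ab-1$ has both signs.

(b) Otherwise we may shorten the segment so that $k+l=p-1$. By \eqref{eq:linear} its continuant is $-\eps+yV_kV_l$. Every basis element in $yV_kV_l$ involves a variable other than $x$, so there is no cancellation.

(c) By (a), $a=x+a'$ with $a'$ linear. We have $V_l=\eps V_k$ and $V_{l+1}=\eps V_{k-1}$. Hence \eqref{eq:linear} gives
$$\eps K(a,x^{[k]},x+t,x^{[l]})=-1+tV_kV_{k+1}+a'tV_k^2.$$
The coefficient of $1$ is $m_3(a)-1$, and $tV_kV_{k+1}$ contributes a positive coefficient. Thus $m_3(a)\ge1$, and likewise $b\succeq x+t$. For $b=x+t$ we get
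\begin{align*}
\eps K(a,x^{[k]},x+t,x^{[l]},x+t)={}&-x-a'-t+tV_{k-1}V_{k+1}+V_kV_{k+1}\\
&+a'tV_{k-1}V_k+a'V_k^2.
\end{align*}
If $m_p(a')=0$, the coefficient of $t$ is $-m_3(a)-1+m_3(a)=-1$, while that of $x$ is $-1+1+m_3(a)>0$. So $m_p(a')\ge1$.

(d) We have $K(c,U,x,U,x)=c(1+tx)-t-t\eps$. If $m_4(c)=0$, the coefficient of $t\eps$ is $-1$, and $ctx$ contributes a positive coefficient. The initial parts of the first excluded segment have the continuants
$$x,\quad\eps+tx,\quad x+t+2t\eps,\quad1+2tx,\quad2x+2t,\quad1+2\eps,\quad4x-t+2t\eps.$$
For the second they are
\begin{gather*}
x,\quad\eps+tx,\quad t+t\eps,\quad1+3tx,\quad x+2t+2t\eps,\\
2+3\eps+2tx,\quad4x,\quad2+\eps+2tx,\quad-x+2t+2t\eps.
\end{gather*}
In both lists the last element has coefficients of both signs.
\end{proof}

\begin{Proposition}\label{prop:psd}
If the quiddity row of a fusion positive frieze pattern has no ear, then $Q(u)\ge0$ for all $u$.
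\end{Proposition}

\begin{proof}
Take as nodes the indices $z$ for which $\tq_z$ has at least two summands. By Lemma \ref{lem:segments}\,(a) and the absence of ears, the assumptions of Lemma \ref{lem:network} hold. Moreover, $x_p$ is a summand at both ends of a $p$-link. Call a node \emph{large} if it has at least three summands.
\smallskip

\emph{Step 1: The excesses.}
Call a node $z$ \emph{pinched} if both its links are $p$-links for the same $p$, and $m_p(\tq_z)=1$.

If $z$ is not pinched, we can assign a separate summand of $\tq_z$ to each link, using $x_p$ for a $p$-link. By \eqref{eq:d}, its dimension is at least the number $d$ of the link. So $e_z$ is at least the dimension of the remaining summands. In particular $e_z\ge0$, and $e_z\ge1$ if $z$ is large.

Let $z$ be pinched, with $\tq_z=x_p+y$ and with links enclosing $k$ and $l$ entries. Then $k+l\le p-2$ by Lemma \ref{lem:segments}\,(b). If $k+l\le p-3$, convexity gives $d_p(k)+d_p(l)\le1+\lambda_p$, so $e_z\ge\dim y-1$. If $k+l=p-2$, then $e_z=\dim y-2/V_k(\lambda_p)$. In both cases
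\begin{equation}\label{eq:pinched}
e_z\ge\dim y-2/\lambda_p.
\end{equation}

Call a node \emph{critical} if its excess is negative. We have $\dim y\ge\sqrt2\ge2/\lambda_p$ unless $y=t$. Also, $V_k(\lambda_p)$ is equal to $\lambda_p$ or at least $2$ for $1\le k\le p-3$. So a critical node $z$ is pinched, with $\tq_z=x_p+t$ and $k+l=p-2$. Both its links have $\ell=\lambda_p$, and
$$e_z=-(2/\lambda_p-1).$$
Lemma \ref{lem:segments}\,(c) applies to the two nodes next to $z$. In particular, at least one of them is large.
\smallskip

\emph{Step 2: Transfers.}
Let $w=w_0,\ldots,w_s=z$ be consecutive nodes, joined by links with numbers $\ell_1,\ldots,\ell_s$. For $\gamma>0$ the Cauchy--Schwarz inequality gives
$$\gamma u_w^2+\sum_{j=1}^s\frac{(u_{w_j}-u_{w_{j-1}})^2}{\ell_j}\ge\frac{u_z^2}{1/\gamma+\ell_1+\cdots+\ell_s}.$$
So \eqref{eq:network} remains true if we discard the terms of these links, lower $e_w$ by $\gamma$, and raise $e_z$ by $(1/\gamma+\sum_j\ell_j)^{-1}$. We say that $w$ \emph{sends} $\gamma$, and that $z$ \emph{receives} the latter amount. It suffices to make all excesses non-negative by transfers which use each link at most once.

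Let $z$ be critical, with $\tq_z=x_p+t$ and $\lambda=\lambda_p$. We apply one of three rules.

(R1) Suppose that $p\ge5$, or that both nodes next to $z$ are large. Then each large node next to $z$ sends $1-1/\lambda$. From each of them $z$ receives $(\lambda-1)/\lambda^2$. For $p\ge5$ this is at least $2/\lambda-1$, because $\lambda^2\ge\lambda+1$. For $p=4$ the two amounts add up to $\sqrt2-1=-e_z$.

In the remaining cases $p=4$, and we use the notation of Lemma \ref{lem:segments}\,(d). The nodes $a,b$ next to $z$ can be named so that $\tq_b=U$ and $\tq_a\succeq W$.

(R2) Suppose that $\tq_a\ne W$, or that the other node next to $a$ is not critical. Then $a$ sends $1$, and $z$ receives $1/(1+\sqrt2)=-e_z$.

(R3) Suppose that $\tq_a=W$ and that both nodes next to $a$ are critical. Starting at $b$ and moving towards $a$, the row reads $(U,x,U,x,W,x,U,x)$. Let $c$ be the index preceding $b$ in this direction. If $c$ were not a node, then $\tq_c=x$, and we would have the reverse of the second excluded segment in Lemma \ref{lem:segments}\,(d). So $\{c,b\}$ is a short link. The other two assertions of Lemma \ref{lem:segments}\,(d) give
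\begin{equation}\label{eq:c}
\tq_c\succeq x,\qquad\text{and if $\tq_c=U$, then $c$ is not an end of a $4$-link.}
\end{equation}
Now $a$ sends $1/2$, and $c$ sends $1/5$ through $b$. Then $z$ receives
$$\frac1{2+\sqrt2}+\frac1{6+\sqrt2}>0.42>\sqrt2-1.$$
\smallskip

\emph{Step 3: No link is used twice.}
Apart from the transfers of $1/5$, each transfer uses one link between a large node and a critical node. Critical nodes are not large, so this link determines the transfer. The links $\{c,b\}$ and $\{b,z\}$ in (R3) are not of this kind, since $b$ is neither large nor critical. The link $\{b,z\}$ determines $z$. The short link $\{c,b\}$ could be used a second time only with $c$ in the role of $b$, which \eqref{eq:c} excludes.
\smallskip

\emph{Step 4: No node sends more than its excess.}
Let $w$ be a sending node. It makes at most one transfer along each of its links, and a transfer starts with a short link exactly when its amount is $1/5$. There are three cases.

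First suppose that $w$ plays the role of $a$ in (R2) or (R3). Then $w$ is not pinched. If $\tq_w\ne W$, there are at least four summands, so $e_w\ge2$, which suffices. If $\tq_w=W$ and the other link is short, then $e_w=\sqrt2>1+1/5$. Otherwise both links are $4$-links and $e_w=1$. If only one node next to $w$ is critical, $w$ sends $1$. If both are, (R2) does not apply, and $w$ sends at most $1/2$ to each.

Next suppose that $w$ is large and does not play this role. Each of its transfers is less than $1/2$. If $w$ is not pinched, then $e_w\ge1$. If it is pinched between $p$-links, it sends at most $2(1-1/\lambda_p)$, and this is at most $e_w$ by \eqref{eq:pinched}.

Finally suppose that $w$ has two summands. Then it only plays the role of $c$ in (R3). If both its links are short, \eqref{eq:c} gives $e_w\ge\sqrt2-1>2/5$. Otherwise one link is a $p$-link, and $\tq_w=x_p+x_r$ with $r\ne3$ by \eqref{eq:c}. Then $e_w\ge\lambda_r-1>1/5$.

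After all transfers, every excess is non-negative. Hence $Q(u)\ge0$.
\end{proof}

\begin{Theorem}\label{thm:finite}
A finite frieze pattern is of the form $\F_\T$ for a dissection $\T$ of a polygon if and only if it is fusion positive.
\end{Theorem}

\begin{proof}
One direction is Proposition \ref{prop:positive}. Conversely, let $\F$ be fusion positive of order $n$; we use induction on $n$. By Lemma \ref{lem:negative} and Proposition \ref{prop:psd}, the quiddity row has an ear, with entries $\lambda_p$ say. Apply Lemma \ref{lem:ear}. If $n=p$, then $\F$ comes from a single tile. If $n>p$, the contraction is fusion positive by Lemma \ref{lem:sign}\,(b), so it comes from a dissection. Gluing a $p$-gon to its edge between $a$ and $b$ gives a dissection with the quiddity row of $\F$.
\end{proof}

\section{Frieze patterns of type $\Lambda_p$}\label{sec:lambdap}

When all tiles have the same size, Lemmas \ref{lem:negative} and \ref{lem:network} give a description by the real entries alone.

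\begin{Theorem}\label{thm:gap}
Let $p\ge3$ and let $\F$ be a frieze pattern of finite order $n$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\F$ is of type $\Lambda_p$.
\item[(b)] For $0<j-i<n$, we have $f_{i,j}\ge2\lambda_p$ or $f_{i,j}=V_k(\lambda_p)$, where $k\in\{0,\ldots,p-3\}$ is congruent to $j-i-1$ modulo $p-2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (a), so that $\F=\F_\T$ for a $p$-angulation $\T$. Suppose first that $i$ and $j$ lie in one tile, with $m$ of its sides leading from $i$ to $j$. A $p$-angulated polygon has $2$ vertices modulo $p-2$. So each of these sides spans a number of edges congruent to $1$, and $j-i\equiv m\pmod{p-2}$. Now $f_{i,j}=V_{m-1}(\lambda_p)$ has the required form, since $V_{p-2}(\lambda_p)=V_0(\lambda_p)$.

Otherwise the diagonal from $i$ to $j$ crosses some $\{s,s'\}\in\T$. Regarding $f$ as a symmetric function on the polygon, we have
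$$f_{i,j}=f_{i,s}f_{j,s'}+f_{i,s'}f_{j,s}.$$
The four factors lie in $\{1\}\cup[\lambda_p,\infty)$ by \cite[Corollary 4.4]{CHJ}. For $p=3$ we get $f_{i,j}\ge2$. For $p\ge4$ no tile is a triangle, so one of $f_{i,s},f_{i,s'}$ is at least $\lambda_p$, and likewise for $j$. Hence $f_{i,j}\ge\min(2\lambda_p,\lambda_p^2+1)=2\lambda_p$.

Conversely, assume (b) and use induction on $n$. Each $q_i$ equals $\lambda_p$ or is at least $2\lambda_p$. Suppose that there are no $p-2$ consecutive entries $\lambda_p$, and take the indices with $q_i\ge2\lambda_p$ as nodes. Every link has $d\le\lambda_p$, so Lemma \ref{lem:network} gives $Q\ge0$, contradicting Lemma \ref{lem:negative}.

Thus Lemma \ref{lem:ear} applies for this $p$. If $n=p$ we are done. Otherwise the contraction satisfies (b), because differences of indices change by multiples of $p-2$. By induction it is of type $\Lambda_p$, and then so is $\F$.
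\end{proof}

\section{Fusion positive infinite frieze patterns}\label{sec:infinite}

For an infinite frieze pattern $\F$ we consider, as in \cite[Section 7]{CHJ}, the set of arcs
$$\Theta(\F)=\{(i,j)\mid j\ge i+2,\ f_{i,j}=1\}.$$
An integer $z$ is \emph{saturated} if $i<z<j$ for one of these arcs. The proofs of (a) and (c) below adapt arguments from \cite{CHJ}. Part (b) is where Theorem \ref{thm:finite} enters.

\begin{Lemma}\label{lem:theta}
Let $\F$ be a fusion positive infinite frieze pattern.
\begin{enumerate}
\item[(a)] The arcs of $\Theta(\F)$ do not cross, and only finitely many end at each vertex.
\item[(b)] Let $(i,j)\in\Theta(\F)$, and let $\T$ be the dissection of the polygon $i,\ldots,j$ by the arcs of $\Theta(\F)$ below $(i,j)$. Then $\F_\T$ has the entries $f_{a,b}$ for $i\le a\le b\le j$. Its quiddity entries at $i$ and $j$ are $f_{i+1,j}$ and $f_{i,j-1}$.
\item[(c)] Either every finite set of integers lies strictly below an arc of $\Theta(\F)$, or the non-saturated integers form a sequence $\cdots<z_{-1}<z_0<z_1<\cdots$ with $f_{z_k,z_{k+1}}=1$ for all $k$.
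\end{enumerate}
\end{Lemma}

\begin{proof}
(a) All $f_{i,j}$ with $i<j$ are at least $1$, being dimensions of non-zero elements of $R_+$. So $f_{i,k}f_{j,l}\ge2$ for $i<j<k<l$ by the Ptolemy relation, and the arcs do not cross. If $f_{i,j}=f_{i,k}=1$ with $i<j<k$, the Ptolemy relation gives $f_{i-1,k}=f_{i-1,j}-f_{j,k}\le f_{i-1,j}-1$. So only finitely many arcs leave $i$ to the right, and likewise to the left.

(b) Let $n=j-i+1$, and let $\eta$ be the simple unit $\tf_{i,j}$. Extend the vectors $\tilde v_i,\ldots,\tilde v_j$ of the lift to a sequence $(v'_a)_{a\in\Z}$ with $v'_{a+n}=-\eta v'_a$. Its consecutive determinants are $1$, and its array is $n$-periodic. For $i\le a\le b\le j$,
$$\det(v'_a,v'_b)=\tf_{a,b},\qquad\det(v'_b,v'_{a+n})=\eta\tf_{a,b}.$$
One period of its row is $\eta\tf_{i+1,j},\tq_{i+1},\ldots,\tq_{j-1},\eta\tf_{i,j-1}$. The two outer terms are linear by Lemma \ref{lem:sign}\,(b), applied to the deletion of $i+1,\ldots,j-1$. Taking dimensions gives a fusion positive frieze pattern of order $n$. By Theorem \ref{thm:finite} it comes from a dissection, and by Theorem \ref{thm:HJ} this dissection is $\T$.

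(c) Suppose that all integers are saturated. By (a), an arc passing over an endpoint of another arc lies over that whole arc. So arcs can be enlarged indefinitely in both directions.

Now let $z$ be non-saturated, and let $z'$ be the largest integer with $f_{z,z'}=1$. An arc over $z'$ would pass over $z$, cross $(z,z')$, or contradict the maximality of $z'$. Hence $z'$ is the next non-saturated integer. The same argument works to the left.
\end{proof}

\begin{Definition}
In the second case of Lemma \ref{lem:theta}\,(c), the \emph{core} of $\F$ is the row $a_k=f_{z_{k-1},z_{k+1}}$. By Lemmas \ref{lem:sign}\,(b) and \ref{lem:indep}, we can write $a_k=\sum_pm_p(a_k)\lambda_p$ with unique $m_p(a_k)\in\Z_{\ge0}$.

An \emph{arrangement} of $\F$ is a sequence $(w_k)$ of words in the letters $3,4,5,\ldots$ such that $w_k$ contains each $p$ exactly $m_p(a_k)$ times, and the last letter of $w_k$ is the first letter of $w_{k+1}$. In the first case of Lemma \ref{lem:theta}\,(c) the core is empty, and $\F$ has just the empty arrangement.
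\end{Definition}

The core has no ear, since an ear would produce an entry $1$ over a non-saturated vertex.

\section{A combinatorial model for infinite frieze patterns}\label{sec:model}

We use the strips of \cite{CHJ}. The lower line has the vertex set $\Z$. Only the order of the upper vertices matters, so we index them by an interval $S\subseteq\Z$, possibly empty, and identify indexings which differ by a translation. A \emph{peripheral arc} joins two non-adjacent lower vertices. A \emph{bridging arc} joins a lower vertex to an upper one.

\begin{Definition}
Let $\T$ be a set of pairwise non-crossing arcs. A \emph{window} is the finite polygon below a peripheral arc of $\T$ or between two bridging arcs of $\T$. We call $\T$ a \emph{locally finite dissection} if every finite set of vertices lies in a window.
\end{Definition}

Thus $\T$ cuts the whole strip into finite tiles, and finitely many tiles meet at each lower vertex. If all tiles are $p$-gons, we have a locally finite $p$-angulation. Let $\F_\T$ be the array of the row $q_i=\sum_{P\ni i}\lambda_{|P|}$.

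\begin{Proposition}\label{prop:strip}
The array $\F_\T$ is a fusion positive infinite frieze pattern, and $\Theta(\F_\T)$ is the set of peripheral arcs of $\T$.
\end{Proposition}

\begin{proof}
Given $i<j$, choose a window containing $i-1,\ldots,j+1$. It contains all tiles at $i,\ldots,j$. So $f_{i,j}$ and $\tf_{i,j}$ are the corresponding entries for the dissected window. Now apply Theorem \ref{thm:HJ} and Proposition \ref{prop:positive}.
\end{proof}

In particular, all entries can be computed inside a window by \cite[Algorithm 4.1]{CHJ}. Call a tile \emph{outer} if it does not lie below a peripheral arc.

\begin{Lemma}\label{lem:glue}
Let $\cdots<z_{-1}<z_0<z_1<\cdots$ be integers. Let $\Theta$ be a set of non-crossing peripheral arcs whose maximal members are the pairs $(z_k,z_{k+1})$ with $z_{k+1}\ge z_k+2$. For a locally finite dissection whose set of peripheral arcs is $\Theta$, let $w_k$ list the sizes of the outer tiles at $z_k$ from left to right. This gives a bijection from these dissections to the sequences of non-empty words such that
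\begin{enumerate}
\item[(i)] the last letter of $w_k$ is the first letter of $w_{k+1}$, and
\item[(ii)] for no $p$ are $p-2$ consecutive words equal to the one-letter word $p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In such a dissection there are bridging arcs arbitrarily far to the left and right, and exactly one outer tile lies between two consecutive ones. Its lower vertices are consecutive members of $(z_k)$, and it has at least one upper vertex. The outer tile with the side $(z_k,z_{k+1})$ is the last at $z_k$ and the first at $z_{k+1}$, which gives (i). A failure of (ii) would give an outer $p$-gon with at least $p$ lower vertices, which is impossible.

Conversely, given the words, identify the last position of $w_k$ with the first position of $w_{k+1}$, for all $k$. Each resulting class carries one letter $p$ and meets consecutive words. All of these words except the first and last have length one. By (ii), the class therefore meets only finitely many words $w_k,\ldots,w_l$, and $c=l-k+1\le p-1$.

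Associate with the class a $p$-gon with the lower vertices $z_k,\ldots,z_l$ and with $p-c\ge1$ upper vertices. The classes are ordered like $\Z$, and the polygons of consecutive classes share a lower vertex. Glue them along a bridging arc at that vertex, and add $\Theta$. This gives a locally finite dissection with the prescribed words. Every step was forced, up to translating the numbering of the upper vertices.
\end{proof}

\begin{Theorem}\label{thm:bijection}
There is a bijection between locally finite dissections of infinite strips and pairs consisting of a fusion positive infinite frieze pattern and an arrangement of it. It sends $\T$ to $\F_\T$, together with the words which list the sizes of the outer tiles at the non-saturated vertices.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:strip}, each $\F_\T$ is fusion positive. Fix a fusion positive infinite frieze pattern $\F$. We have to match the dissections $\T$ satisfying $\F_\T=\F$ with the arrangements of $\F$. By Proposition \ref{prop:strip}, we need only consider dissections whose set of peripheral arcs is $\Theta(\F)$. For these, Lemma \ref{lem:theta}\,(b) shows that the tiles at a saturated vertex $i$ have total weight $q_i$.

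Suppose that all vertices are saturated. Then there is no room for a bridging arc, so $S=\emptyset$ and $\T=\Theta(\F)$. This is a locally finite dissection by Lemma \ref{lem:theta}\,(c), and $\F_\T=\F$.

Otherwise let $z=z_k$. By Lemma \ref{lem:theta}\,(b), the tiles at $z$ below $(z_{k-1},z)$ have total weight $f_{z_{k-1},z-1}$, and those below $(z,z_{k+1})$ have total weight $f_{z+1,z_{k+1}}$. This also holds, with weight $0$, if the pair in question is an edge. By Lemma \ref{lem:contract}\,(b), we therefore have $\F_\T=\F$ exactly when the outer tiles at each $z_k$ have total weight $a_k$. By Lemma \ref{lem:indep}, this says that the words of $\T$ form an arrangement of $\F$.

Every arrangement satisfies condition (i) of Lemma \ref{lem:glue}. It also satisfies (ii), because the core has no ear. So Lemma \ref{lem:glue} provides exactly one dissection for each arrangement.
\end{proof}

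We now recover the theorem for $p$-angulations, without using it in the proof.

\begin{Corollary}[{\cite[Theorem 7.17]{CHJ}}]\label{cor:CHJ}
Every infinite frieze pattern of type $\Lambda_p$ is fusion positive and has exactly one arrangement. Hence $\T\mapsto\F_\T$ is a bijection from locally finite $p$-angulations of infinite strips to infinite frieze patterns of type $\Lambda_p$.
\end{Corollary}

\begin{proof}
We prove $\tf_{i,j}\in R_+$ by induction on $j-i\ge1$, for all such patterns at once. Suppose that $(q_{i+1},\ldots,q_{j-1})$ contains an ear, and delete it. By Lemma \ref{lem:contract}, the contraction is an infinite frieze pattern of type $\Lambda_p$, and $\eps_p\tf_{i,j}$ is an entry of its lift with a smaller difference of indices. So $\tf_{i,j}\in R_+$.

If the segment has no ear, extend it by entries $2\lambda_p$ on both sides. By Lemma \ref{lem:glue} with $\Theta=\emptyset$, the resulting row comes from a $p$-angulation. Proposition \ref{prop:strip} then gives $\tf_{i,j}\in R_+$.

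The core involves only $\lambda_p$, by Lemma \ref{lem:sign}\,(b), so there is exactly one arrangement. Finally, every tile has a lower vertex. So, by Lemma \ref{lem:indep}, $\F_\T$ is of type $\Lambda_p$ exactly when $\T$ is a $p$-angulation.
\end{proof}

It remains to decide when an arrangement exists. Let $C_k$ be the set of all $p$ such that $\lambda_p$ is a summand of both $a_k$ and $a_{k+1}$. This set is finite, and it is non-empty by Lemmas \ref{lem:sign}\,(b) and \ref{lem:segments}\,(a).

\begin{Definition}\label{def:blocked}
We call $p$ \emph{scarce} in $a_k$ if $m_p(a_k)=1$ and $a_k\ne\lambda_p$. A \emph{blocked chain} consists of indices $k<l$ and numbers $r_{k+1},\ldots,r_l$ such that each $r_j$ is scarce in $a_j$ and
$$C_k=\{r_{k+1}\},\qquad C_j=\{r_j,r_{j+1}\}\ \text{ for }k<j<l,\qquad C_l=\{r_l\}.$$
\end{Definition}

\begin{Theorem}\label{thm:image}
An infinite frieze pattern is of the form $\F_\T$ for a locally finite dissection $\T$ of an infinite strip if and only if it is fusion positive and its core contains no blocked chain.
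\end{Theorem}

\begin{proof}
By Theorem \ref{thm:bijection}, it suffices to show that a non-empty core has an arrangement exactly when it has no blocked chain. Let $p_{j-1}\in C_{j-1}$ and $p_j\in C_j$. There is a word for $a_j$ which begins with $p_{j-1}$ and ends with $p_j$, unless these letters are equal and scarce in $a_j$. Call a choice of letters $p_j\in C_j$ \emph{admissible} if this exception never occurs.

Along a blocked chain, an admissible choice is forced to have $p_k=r_{k+1}$, then $p_{k+1}=r_{k+2}$, and so on up to $p_{l-1}=r_l$. No letter remains for $p_l$.

Conversely, suppose that there is no admissible choice. The $C_j$ are finite, so by compactness there is none on some finite interval starting at an index $k_0$. For $j\ge k_0$, let $D_j\subseteq C_j$ be the set of last letters of admissible choices on $[k_0,j]$. Then $D_{k_0}=C_{k_0}$. If $D_{j-1}\ne\emptyset$, then $D_j=C_j$, except when $D_{j-1}=\{r_j\}$ for some $r_j\in C_j$ which is scarce in $a_j$. In that case $D_j=C_j\setminus\{r_j\}$.

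Let $l$ be the first index with $D_l=\emptyset$, and let $k<l$ be the last index with $D_k=C_k$. The exceptional case occurs for all $j$ with $k<j\le l$. The numbers $r_{k+1},\ldots,r_l$ therefore form a blocked chain.
\end{proof}

Finally, we show that arrangements cannot be omitted from Theorem \ref{thm:bijection}.

\begin{Example}\label{ex:sharp}
(1) Every sequence $(p_k)$ in $\{3,4\}$ is the sequence of last letters of some words satisfying Lemma \ref{lem:glue}\,(i), each of which is an ordering of $3344$. Taking $\Theta=\emptyset$, we get uncountably many dissections with the constant quiddity row $2+2\sqrt2$.

(2) By Lemma \ref{lem:glue}, the row $(\ldots,2\sqrt2,2\sqrt2,\sqrt2,2\sqrt2,2\sqrt2,\ldots)$ comes from a $4$-angulation without peripheral arcs. Replace the middle entry by $1+\sqrt2$. By \eqref{eq:linear}, this adds an element of $R_+$ to each $\tf_{i,j}$ with $i<j$. So the new pattern is fusion positive, and its core is its quiddity row. The two sets $C_k$ next to the middle entry are $\{4\}$, and $4$ is scarce in $1+\sqrt2$. This is a blocked chain, so the new pattern comes from no dissection.

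Consequently, no condition which is preserved by adding a summand $\lambda_p$ to a quiddity entry can characterise the infinite frieze patterns from dissections.
\end{Example}

\begin{thebibliography}{99}

\bibitem{BC21} E.~Banaian, J.~Chen, \emph{Periodic infinite frieze patterns of type $\Lambda_{p_1,\ldots,p_n}$ and dissections on annuli}, arXiv:2106.06679.

\bibitem{BFTWZ} E.~Banaian, L.~Farrell, A.~Tao, K.~Wright, J.~Z.~Zhang, \emph{Friezes over $\Z[\sqrt2]$}, arXiv:2307.00440.

\bibitem{BPT16} K.~Baur, M.~J.~Parsons, M.~Tschabold, \emph{Infinite friezes}, European J. Combin. \textbf{54} (2016), 220--237.

\bibitem{CC73} J.~H.~Conway, H.~S.~M.~Coxeter, \emph{Triangulated polygons and frieze patterns}, Math. Gaz. \textbf{57} (1973), 87--94 and 175--183.

\bibitem{Cox71} H.~S.~M.~Coxeter, \emph{Frieze patterns}, Acta Arith. \textbf{18} (1971), 297--310.

\bibitem{CHJ} M.~Cuntz, T.~Holm, P.~J{\o}rgensen, \emph{Finite and infinite frieze patterns from $p$-angulations and a generalization of Weyl groupoids}, arXiv:2603.18975.

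\bibitem{H23} E.~Heng, \emph{Coxeter quiver representations in fusion categories and Gabriel's theorem}, arXiv:2302.01866.

\bibitem{HL24} E.~Heng, A.~M.~Licata, \emph{Stability conditions and Artin--Tits groups}, arXiv:2412.15919.

\bibitem{HJ} T.~Holm, P.~J{\o}rgensen, \emph{A $p$-angulated generalisation of Conway and Coxeter's theorem on frieze patterns}, Int. Math. Res. Not. IMRN 2020, no.~1, 71--90; arXiv:1709.09861.

\end{thebibliography}

\end{document}
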